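\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ef}{\mathcal E}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Ground state of the spin-$\frac12$ Heisenberg ring with an odd number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every odd length, the ground space of the antiferromagnetic
spin-$\frac12$ Heisenberg ring consists of exactly two doublets, whose momenta are the
allowed values closest to $\pm\pi/2$. This is the spin-$\frac12$ case of a conjecture of
B\"arwinkel, Schmidt and Schnack. We also prove the Lieb--Mattis ordering of energy
levels for these frustrated rings and a gap of at least $1/(100N)$. The main tool is an
inequality between energy and momentum, which follows from the functional relation of
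the transfer matrix and holds for all eigenstates and all twists.

\medskip\noindent{\it PACS:} 75.10.Pq, 75.10.Jm, 02.30.Ik
\end{abstract}

\section{Introduction}

The quantum numbers of the ground state of a bipartite antiferromagnet are known from the
work of Marshall \cite{Mar} and of Lieb, Schultz and Mattis \cite{LSM,LM}. A rotation of one
sublattice makes all off-diagonal matrix elements non-positive, and the Perron--Frobenius
theorem then fixes the degeneracy, the spin and the momentum. The same positivity is used
to identify the ground state among the solutions of the Bethe ansatz \cite{Bet,Hul,YY}.

A ring with an odd number of sites is frustrated, and no such sign rule is available.
Exact diagonalization nevertheless shows a regular pattern \cite{FLMU,BSS}. B\"arwinkel,
Schmidt and Schnack \cite{BSS} conjectured that for half-odd-integer spins the ground
state of an odd ring has total spin $\frac12$, is fourfold degenerate and has specified
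momenta. B\"arwinkel, Hage, Schmidt and Schnack \cite{BHSS} extended this to a momentum
rule for every magnetization. They deduced a rule for the total spin from it and proved
special cases, including long rings with a Haldane gap. For spin $\frac12$ the Bethe
ansatz produces states with the expected quantum numbers \cite{BSS,FT}. To our knowledge it
has not been proved that all other states lie above them. Completeness of the Bethe ansatz
\cite{MTV} does not decide this, since it does not order the levels.

In this paper we determine the ground state of the Hamiltonian
\begin{equation}\label{H}
H=\sum_{j=1}^N \vec S_j\cdot\vec S_{j+1},\qquad \vec S_{N+1}=\vec S_1,\qquad
\vec S_j=\tfrac12\vec\sigma_j .
\end{equation}
A state has momentum $k$ if the shift by one site acts on it as $e^{ik}$. We write $E(S)$
for the lowest energy at total spin $S$, and $e_\infty=\frac14-\ln2$ for Hulth\'en's energy
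per site.

\begin{Theorem}
Let $N\ge3$ be odd, let $n_0$ be the integer nearest to $N/4$, and put $k_0=2\pi n_0/N$.
\begin{enumerate}
\item[(i)] The ground space of $H$ has dimension four. It consists of one doublet of total
spin $\frac12$ with momentum $k_0$ and one with momentum $-k_0$.
\item[(ii)] $E(S+1)-E(S)>3/N$ for $S=\frac12,\frac32,\dots,\frac N2-1$.
\item[(iii)] The ground state energy satisfies $1/N<E(\frac12)-Ne_\infty<2.4/N$, and every
other level lies at least $1/(100N)$ above it.
\end{enumerate}
\end{Theorem}

The proof rests on the relation between a product of two transfer matrices and the quantum
determinant. This relation underlies the inversion method \cite{Str} and the analysis of
finite-size corrections in a strip \cite{KP}. The off-diagonal Bethe ansatz \cite{CYSW} uses
it to determine eigenvalues without constructing Bethe vectors. We turn it into an
inequality for every eigenvalue, with no assumption on the position of the Bethe roots. We
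then compare the periodic ring with a twisted ring which has no sign problem, by the twist
of \cite{LSM}.

Section 2 introduces the twisted rings and their transfer matrices. In Section 3 we derive
the lower bound on the spectrum. In Section 4 we construct one solution of the $T$--$Q$
relation and bound its energy from above. Section 5 collects the consequences for the
sign-free ring, and the theorem is proved in Section 6. Section 7 contains some remarks.
Two spectral inequalities are proved in Appendix A, and the constants are checked in
Appendix B.

\section{Transfer matrix}

Throughout, $N\ge3$ is odd, $\theta=\pi/N$, and $\Hc_m$ is the eigenspace $S^z=m$ of the total
spin. For real $\alpha$ put
\begin{equation}\label{Halpha}
H_\alpha=\sum_{j=1}^N\Big[\tfrac12\big(e^{-i\alpha}S_j^+S_{j+1}^-+e^{i\alpha}S_j^-S_{j+1}^+\big)
+S_j^zS_{j+1}^z\Big]=K\cos\alpha+J\sin\alpha+V .
\end{equation}
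Here $K=\sum_j(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})$ and $V=\sum_jS_j^zS_{j+1}^z$, while the Hermitian
operator $J$ is purely imaginary in the spin basis. Thus $H_0=H$. Conjugation by
$\exp(2i\theta\sum_j jS_j^z)$ sends $H_\alpha$ to $H_{\alpha+2\theta}$. Since $N$ is odd,
\begin{equation}\label{gauge}
H_0\simeq H_{\pi-\theta},\qquad H_{\pm\theta}\simeq H_\pi
\qquad\text{(unitary equivalence on each $\Hc_m$).}
\end{equation}

Let $\vec s$ be an auxiliary spin $\ell/2$, $\ell=1,2$, acting in a space labelled $0$. Define
\begin{equation}
L_{0j}(u)=u+2i\,\vec s\cdot\vec S_j,\qquad g=e^{i\alpha s^z},\qquad
t_\ell(u)={\rm tr}_0\big[gL_{0N}(u)\cdots gL_{01}(u)\big].
\end{equation}
As $L_{0j}$ commutes with $s^z+S^z_j$, conjugation by a diagonal unitary turns $t_\ell(u)$ into
the usual twisted transfer matrix ${\rm tr}_0[g^NL_{0N}\cdots L_{01}]$. It is standard
\cite{KRS,KR} that the $t_\ell(u)$ commute with each other and with $S^z$, and obey the fusion
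relation
\begin{equation}\label{fusion}
t_1(u+\tfrac i2)\,t_1(u-\tfrac i2)=(u^2+1)^N+u^N\,t_2(u).
\end{equation}
The first term on the right is the quantum determinant. We need the following further
properties, where $U$ is the shift by one site and $x$ is real:
\begin{align}
&\text{Hermiticity:}&& t_\ell(u)^\dagger=t_\ell(\bar u),\label{herm}\\
&\text{Initial value:}&& t_1(\tfrac i2)=i^Ne^{i\alpha S^z}U,\label{init}\\
&\text{Hamiltonian:}&& i\,t_1(\tfrac i2)^{-1}t_1'(\tfrac i2)=2H_\alpha+\tfrac N2,\label{logder}\\
&\text{Norm bound:}&& \|t_2(x\pm\tfrac i2)\|\le 3\,(x^2+\tfrac94)^{N/2}.\label{norm}
\end{align}
Property (\ref{herm}) holds because the rotation by $\pi$ about the $y$ axis sends $\vec s$ to
minus its complex conjugate. Properties (\ref{init}) and (\ref{logder}) follow from
$L_{0j}(u)=u-\frac i2+iP_{0j}$ for $\ell=1$, with $P_{0j}$ the permutation. For $\ell=2$ the
Hermitian operator $2\vec s\cdot\vec S_j$ has eigenvalues $1$ and $-2$, so $L_{0j}(x+\frac i2)$ is
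normal with eigenvalues $x\pm\frac{3i}2$. It is therefore $(x^2+\frac94)^{1/2}$ times a unitary.
The trace over the auxiliary space has three terms, which gives (\ref{norm}).

\section{Functional relation and the lower bound}

By (\ref{herm})--(\ref{logder}) there is an orthonormal basis of common eigenvectors of
$t_\ell(u)$, $H_\alpha$, $S^z$ and $U$. Fix one of them, with energy $Ne_\infty+\varepsilon$,
magnetization $m$ and momentum $k$. The eigenvalues $\Lambda_\ell(u)$ of $t_\ell(u)$ are real
polynomials of degree at most $N$. We put $\Lambda_0(u)=u^N$.

To normalize them, introduce
\begin{equation}
\kappa_\ell(u)=2\,\frac{\Gamma(\frac{\ell+4}4+\frac{iu}2)\,\Gamma(\frac{\ell+4}4-\frac{iu}2)}
{\Gamma(\frac{\ell+2}4+\frac{iu}2)\,\Gamma(\frac{\ell+2}4-\frac{iu}2)},\qquad \ell=0,1,2,3 .
\end{equation}
These functions are analytic and zero-free on the strip $\Sigma=\{|\im u|\le\frac12\}$. They are
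positive on the real axis, and $|\kappa_\ell(u)|$ is comparable to $1+|u|$ on $\Sigma$. The
functional equations of the Gamma function give
\begin{gather}
\kappa_\ell(u+\tfrac i2)\kappa_\ell(u-\tfrac i2)=\kappa_{\ell-1}(u)\kappa_{\ell+1}(u)
=u^2+\tfrac14(\ell+1)^2\qquad(\ell=1,2),\label{kappa}\\
\kappa_0(u)=u\coth\tfrac{\pi u}2,\qquad \kappa_1(\tfrac i2)=1,\qquad
i\kappa_1'(\tfrac i2)=1-2\ln2 .
\end{gather}
The functions $\tau_\ell=\Lambda_\ell/\kappa_\ell^N$ are bounded and analytic on $\Sigma$, and
(\ref{fusion}) becomes
\begin{equation}\label{inv}
|\tau_1(x\pm\tfrac i2)|^2=1+\tau_2(x)\tanh^N\tfrac{\pi x}2 .
\end{equation}
By (\ref{norm}) and (\ref{kappa}), $|\tau_2|\le3$ on the edges of $\Sigma$. The
Phragm\'en--Lindel\"of principle extends this bound to all of $\Sigma$. Hence
\begin{equation}\label{edge}
|\tau_1(x\pm\tfrac i2)|^2\le 1+3\,|\tanh\tfrac{\pi x}2|^N .
\end{equation}

We map the strip onto the upper half plane by $\zeta=-\tanh\frac\pi2(u-\frac i2)$, and write
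$F(\zeta)=\tau_1(u)$. The point $u=\frac i2$ goes to $\zeta=0$. Conjugate points of the
imaginary axis go to $i\eta$ and $i/\eta$, so that $F(i/\eta)=\overline{F(i\eta)}$. Equations
(\ref{init}) and (\ref{logder}) give $\frac i2\tau_1'(\frac i2)/\tau_1(\frac i2)=\varepsilon$ and
\begin{equation}\label{expand}
F(i\eta)=i^Ne^{i(k+m\alpha)}\Big(1-\frac4\pi\,\varepsilon\,\eta+O(\eta^2)\Big).
\end{equation}
Let $\varphi$ be an integrable function on $(0,1)$ with $\varphi(t)=O(t^2)$ at $0$. Denote by
$v_\varphi$ the Poisson integral of the boundary values $\frac12\varphi(|\tanh\frac{\pi x}2|)$,
prescribed on both edges of $\Sigma$. In the variable $\zeta$,
\begin{equation}
v_\varphi(i\eta)=v_\varphi(i/\eta)=\frac\eta\pi\int_0^1\varphi(t)
\Big[\frac1{t^2+\eta^2}+\frac1{1+\eta^2t^2}\Big]dt .
\end{equation}
Consequently, as $\eta\to0$,
\begin{equation}\label{Idef}
v_\varphi(i\eta)=\frac4\pi I[\varphi]\,\eta+o(\eta),\qquad
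I[\varphi]=\frac14\int_0^1\varphi(t)\,(1+t^{-2})\,dt .
\end{equation}

Take $\varphi(t)=\ln(1+3t^N)$. The function $v_\varphi$ is even in ${\rm Re}\,\zeta$, so it has a
harmonic conjugate $\tilde v$ which vanishes on the imaginary axis. The function
$\Phi=Fe^{-v_\varphi-i\tilde v}$ is bounded and analytic, and $|\Phi|\le1$ by (\ref{edge}). Put
$w=\Phi(i\eta)$ with $0<\eta<1$. Then $\Phi(i/\eta)=\bar w$, and the Schwarz--Pick lemma gives
\[
|w-\bar w|\le\frac{1-\eta^2}{1+\eta^2}\,|1-w^2| .
\]
Since $|1-w^2|^2=(1-|w|^2)^2+4(\im w)^2$, this is equivalent to
\begin{equation}\label{pick}
1-|w|^2\ge\frac{4\eta}{1-\eta^2}\,|\im w| .
\end{equation}
Let $\eta\to0$. By (\ref{expand}) and (\ref{Idef}), the left side is
$\frac8\pi(\varepsilon+I[\varphi])\eta+o(\eta)$. As $N$ is odd, $|\im w|$ tends to
$|\cos(k+m\alpha)|$. Thus $\varepsilon+I[\varphi]\ge\frac\pi2|\cos(k+m\alpha)|$.

It remains to estimate $I[\varphi]$. We substitute $t=e^{-y/N}$ and use
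$\int_0^\infty\ln(1+3e^{-y})\,dy=-{\rm Li}_2(-3)=1.9393\ldots$ together with
$\ln(1+3e^{-y})\le3e^{-y}$. This gives
\begin{equation}\label{adef}
I[\varphi]=\frac1{2N}\int_0^\infty\ln(1+3e^{-y})\cosh\frac yN\,dy\le
a:=\frac{0.97}N+\frac3{2N(N^2-1)} .
\end{equation}
The eigenvector was arbitrary. We have therefore proved, for every real $\alpha$, the operator
inequality
\begin{equation}\label{lower}
H_\alpha\ \ge\ Ne_\infty-a+\frac\pi2\,|\cos(k+m\alpha)|
\qquad\text{on the states of $\Hc_m$ with momentum $k$.}
\end{equation}
The last term has the form of the spinon dispersion law \cite{dCP,FT}.

\section{The $T$--$Q$ relation and the upper bound}

In this section $\alpha=\pi$ and $M=(N-1)/2$. We construct one eigenvector of $H_\pi$ in
$\Hc_{1/2}$ and estimate its energy. We do not need to know that it is the ground state.

Put $I_j=j-\frac{M+1}2$. We first find real numbers $\lambda_1<\dots<\lambda_M$, symmetric about
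the origin, which satisfy
\begin{equation}\label{BAE}
N\arctan2\lambda_j-\sum_{l=1}^M\arctan(\lambda_j-\lambda_l)=\pi I_j,\qquad j=1,\dots,M .
\end{equation}
With $\Theta(x)=\int_0^x\arctan s\,ds$, these are the equations for a critical point of the
Yang--Yang function \cite{YY}
\[
Y=\frac N2\sum_j\Theta(2\lambda_j)-\sum_{j<l}\Theta(\lambda_j-\lambda_l)-\pi\sum_jI_j\lambda_j .
\]
We have $\Theta(x)=\frac\pi2|x|+O(\ln(2+|x|))$ and $N-2(M-1)=3$. Hence
$Y\ge\frac{3\pi}2\sum_j|\lambda_j|$ up to logarithmic terms, and $Y$ attains a minimum on the
subspace $\lambda_{M+1-j}=-\lambda_j$. This subspace is the fixed set of an orthogonal symmetry of
$Y$, so the minimizer is a critical point of $Y$. Sorting the $\lambda_j$ preserves the subspace
and the first two terms of $Y$. It strictly lowers the third term unless the $\lambda_j$ are
already sorted. The minimizer is thus non-decreasing, and it is strictly increasing because
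the $I_j$ in (\ref{BAE}) are distinct.

Let $Q(u)=\prod_j(u-\lambda_j)$. By (\ref{BAE}), the number $(\lambda_j+\frac i2)^N/Q(\lambda_j+i)$
has argument $\pi(M+1-j)$. In particular it is real, so that
\begin{equation}\label{BAE2}
(\lambda_j+\tfrac i2)^NQ(\lambda_j-i)=(\lambda_j-\tfrac i2)^NQ(\lambda_j+i).
\end{equation}
Since $Q'(\lambda_j)$ has the sign $(-1)^{M-j}$, we also obtain
\begin{equation}\label{res}
r_j:=-\frac{2(\lambda_j+\frac i2)^N}{Q'(\lambda_j)\,Q(\lambda_j+i)}>0 .
\end{equation}

Next we produce a non-zero eigenvector, using a modified creation operator as in
\cite{GLS,BS}. Let $A,B,C,D$ be the entries of $L_{0N}(u)\cdots L_{01}(u)$ for $\ell=1$. Then
$t_1$ is conjugate to $i^N(A-D)$. The operators
\[
\tilde A=A-B+C-D,\qquad \tilde B=A+B+C+D,\qquad \tilde D=A+B-C-D
\]
are entries of the same matrix multiplied on both sides by constant invertible matrices.
They therefore obey the usual exchange relations of $A,B,D$ \cite{Fad}. The $\tilde B$'s
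commute, and with $\tilde A_-=\tilde A$, $\tilde A_+=\tilde D$ one has
\begin{align}
\tilde A_\pm(u)\prod_l\tilde B(\lambda_l)
={}&\frac{Q(u\pm i)}{Q(u)}\prod_l\tilde B(\lambda_l)\,\tilde A_\pm(u)\nonumber\\
&-\sum_j\frac{Q(\lambda_j\pm i)}{(u-\lambda_j)Q'(\lambda_j)}\,\tilde B(u)
\prod_{l\ne j}\tilde B(\lambda_l)\,\tilde A_\pm(\lambda_j).\label{exch}
\end{align}
On the state $|0\rangle$ with all spins up,
\[
\tilde A(u)|0\rangle=\big[2(u+\tfrac i2)^N-\tilde B(u)\big]|0\rangle,\qquad
\tilde D(u)|0\rangle=\big[\tilde B(u)-2(u-\tfrac i2)^N\big]|0\rangle .
\]
Put $\Psi=\prod_l\tilde B(\lambda_l)|0\rangle$ and apply (\ref{exch}) to $|0\rangle$. By the partial
fraction expansion of $Q(u\pm i)/Q(u)$, the terms with $M+1$ operators $\tilde B$ add up to
$\pm\tilde B(u)\Psi$. They cancel in $\tilde A+\tilde D=2(A-D)$. The other unwanted terms cancel
by (\ref{BAE2}). Thus $i(A-D)\Psi=T_1\Psi$, where $T_1$ obeys the $T$--$Q$ relation
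\begin{equation}\label{TQ}
T_1(u)Q(u)=i\big[(u+\tfrac i2)^NQ(u-i)-(u-\tfrac i2)^NQ(u+i)\big].
\end{equation}
A global rotation takes $\tilde B(u)$ to $2A(u)$. The operator $A(u)$ is triangular when the
spin basis is ordered by $\sum_jjS_j^z$, and its diagonal $\prod_j(u+iS_j^z)$ is invertible for
real $u$. Hence $\Psi\ne0$. The coefficient of $u^{N-1}$ is $2iS^z$ in $A-D$ and $-1$ in $T_1$,
so $\Psi\in\Hc_{1/2}$. We have obtained an eigenvector of $t_1$ in $\Hc_{1/2}$ with
$\Lambda_1=\pm T_1$.

To bound its energy we use the second solution of the $T$--$Q$ relation \cite{PS}, in the form
\begin{equation}
f(u)=u-\sum_j\frac{r_j}{u-\lambda_j},\qquad
f(u+\tfrac i2)+f(u-\tfrac i2)=\frac{2u^N}{Q(u+\frac i2)Q(u-\frac i2)} .\label{wr}
\end{equation}
The identity holds because both sides have the same simple poles and residues, and both are
$2u+O(1/u)$ at infinity. The function $f$ is odd. By (\ref{res}) it maps the upper half plane
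into itself. For $\ell=0,1,2,3$ put $u_\pm=u\pm\frac i2(\ell+1)$ and
\begin{equation}
T_\ell(u)=\frac1{2i}\,Q(u_+)Q(u_-)\big[i^{\ell+1}f(u_+)-i^{-\ell-1}f(u_-)\big].
\end{equation}
These are real polynomials of degree at most $N$. By (\ref{wr}), $T_0=u^N$ and $T_1$ agrees with
(\ref{TQ}). Apply the identity
$(p_1-p_3)(p_2-p_4)=(p_1-p_2)(p_3-p_4)+(p_1-p_4)(p_2-p_3)$ to the values of $e^{\pi u}f(u)$ at
$u+\frac i2(\ell+2)$, $u+\frac i2\ell$, $u-\frac i2\ell$ and $u-\frac i2(\ell+2)$. The result is
\[
T_\ell(u+\tfrac i2)T_\ell(u-\tfrac i2)=\big(u^2+\tfrac14(\ell+1)^2\big)^N+T_{\ell-1}(u)T_{\ell+1}(u),
\qquad \ell=1,2 .
\]
The bounded functions $\hat\tau_\ell=T_\ell/\kappa_\ell^N$ on $\Sigma$ therefore satisfy
\begin{equation}\label{Tsys}
|\hat\tau_\ell(x\pm\tfrac i2)|^2=1+\hat\tau_{\ell-1}(x)\,\hat\tau_{\ell+1}(x),\qquad \ell=1,2 .
\end{equation}

On the real axis,
\[
T_1(x)=-|Q(x+i)|^2\im f(x+i)<0,\qquad T_3(x)=|Q(x+2i)|^2\im f(x+2i)>0 .
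\]
So (\ref{Tsys}) gives $|\hat\tau_2|\le1$ on the edges of $\Sigma$, and hence on all of $\Sigma$.
The polynomial $T_2$ is odd, and $\tanh\frac{\pi u}2$ maps the open strip onto the unit disc.
The Schwarz lemma yields $|\hat\tau_2(u)|\le|\tanh\frac{\pi u}2|$. Using (\ref{Tsys}) once more,
\begin{equation}\label{edge2}
|\hat\tau_1(x\pm\tfrac i2)|^2\ge1-|\tanh\tfrac{\pi x}2|^{N+1}.
\end{equation}

The polynomial $T_1$ has no zeros in $|\im u|<1$, because there $Q(u\pm i)\ne0$ and
$\im f(u+i)>0>\im f(u-i)$. So $\ln|\hat\tau_1|$ is harmonic on $\Sigma$ and grows only
logarithmically. It is therefore the Poisson integral of its boundary values, and
(\ref{edge2}) gives $\ln|\hat\tau_1|\ge v_\varphi$ with $\varphi(t)=\ln(1-t^{N+1})$. Comparing
(\ref{expand}) with (\ref{Idef}), we find $\varepsilon\le-I[\varphi]$. On expanding the
logarithm, we conclude that $H_\pi$ has an eigenvalue in $\Hc_{1/2}$ which is at most
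$Ne_\infty+b$, where
\begin{equation}\label{bdef}
b:=\frac12\sum_{n\ge1}\frac{N+1}{n^2(N+1)^2-1}
=\frac14\Big(N+1-\pi\cot\frac\pi{N+1}\Big)\le\frac{\pi^2}{12N}.
\end{equation}

\section{The sign-free ring}

The off-diagonal elements of $H_\pi=V-K$ are non-positive, and $H_\pi$ is irreducible on each
$\Hc_m$. Its lowest eigenvalue $\Ef_m$ in $\Hc_m$ is therefore simple, and the normalized
eigenvector $\psi_m$ is positive and has momentum $0$. Spin reversal gives $\Ef_{-m}=\Ef_m$. Let
$\Ef'$ be the second eigenvalue of $H_\pi$ in $\Hc_{1/2}$. Then
\begin{equation}\label{stab}
\Ef_{m+1}+\Ef_{m-1}\ge2\Ef_m\quad(|m|<\tfrac N2),\qquad
\Ef'\ge\tfrac12\big(\Ef_{1/2}+\Ef_{3/2}\big).
\end{equation}
These two inequalities are proved in Appendix A.

By the Jordan--Wigner transformation \cite{LSM}, the eigenvalues of $K$ on $\Hc_m$ are sums of
cosines of $\frac N2-m$ distinct points from a grid of spacing $2\theta$ on the circle. Hence
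$K\le\cos(m\theta)/\sin\theta$ on $\Hc_m$. Since $\psi_m$ is real, $\langle\psi_m,J\psi_m\rangle=0$.
For every real $\delta$ we thus have
\begin{equation}\label{twist}
\langle\psi_m,H_{\pi+\delta}\,\psi_m\rangle\le\Ef_m+(1-\cos\delta)\,\frac{\cos m\theta}{\sin\theta}.
\end{equation}

We need two lower bounds for $\Ef_{3/2}$. First, a configuration with $(N-3)/2$ down spins has
at most $N-3$ antiparallel bonds, so $V\ge\frac N4-\frac{N-3}2$ on $\Hc_{3/2}$. With the bound on
$K$ this gives $\Ef_{3/2}\ge Ne_\infty+z_1$, where
\begin{equation}
z_1=N\ln2-\frac{N-3}2-\frac{\cos(3\theta/2)}{\sin\theta}.
\end{equation}
Second, take $m=\frac32$ and $\delta=2\theta$ in (\ref{twist}), and bound the left side by
(\ref{lower}) with $k=0$. This gives $\Ef_{3/2}\ge Ne_\infty+z_2$, where
\begin{equation}
z_2=\frac\pi2\sin3\theta-2\sin\theta\cos\frac{3\theta}2-a .
\end{equation}
Put $z=\max(z_1,z_2)$. Together with the result of Section 4, we have
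\begin{equation}\label{yz}
\Ef_{1/2}\le Ne_\infty+b,\qquad \Ef_{3/2}\ge Ne_\infty+z .
\end{equation}

\section{The periodic ring}

We now prove the theorem. Define
\begin{equation}\label{Rdef}
c=\frac{1+2\cos\theta}3,\qquad
R=4(1-c)N|e_\infty|+(4c-1)\,b+4c\sin\frac\theta2+2a-\pi\sin\theta .
\end{equation}
Note that $\frac23\le c<1$. In Appendix B we check that, for every odd $N\ge3$,
\begin{equation}\label{num}
a\le\frac{1.16}N,\qquad b+\sin\frac\theta2<\frac{2.4}N,\qquad z\ge\frac6N,\qquad
z-R\ge\frac{0.04}N .
\end{equation}

{\it Ordering of the levels.} Let $E_m$ be the lowest eigenvalue of $H$ in $\Hc_m$, for
$m\ge\frac12$. Replacing the components of a vector by their moduli shows that $E_m\ge\Ef_m$.
On the other hand $H\simeq H_{\pi-\theta}$ by (\ref{gauge}), so (\ref{twist}) with
$\delta=-\theta$ bounds $E_m$ from above. Thus
\begin{equation}\label{sandwich}
\Ef_m\le E_m\le\Ef_m+\sin\tfrac\theta2 .
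\end{equation}
By the convexity in (\ref{stab}), and by (\ref{yz}) and (\ref{num}),
\[
E_{m+1}-E_m\ge\Ef_{3/2}-\Ef_{1/2}-\sin\tfrac\theta2\ge z-b-\sin\tfrac\theta2>\frac3N .
\]
Since $E_m=\min_{S\ge m}E(S)$, it follows that $E(S)=E_S$, and (ii) is proved. The ground state
energy is $E=E_{1/2}$, and all ground states have total spin $\frac12$. Moreover
\begin{equation}\label{Eup}
E\le Ne_\infty+b+\sin\tfrac\theta2<Ne_\infty+2.4/N .
\end{equation}

{\it Momentum.} For $k=2\pi n/N$ we have $k-\frac\pi2=(4n-N)\frac\theta2$. The distance from $k$
to $\frac\pi2+\pi\mathbb Z$ is therefore an odd multiple of $\theta/2$. It equals $\theta/2$
exactly when $k\equiv\pm k_0$. Apply (\ref{lower}) with $\alpha=0$. As $N\sin\frac\theta2\ge\frac32$,
\[
N(E-Ne_\infty)\ge\tfrac{3\pi}4-1.16>1 ,
\]
which together with (\ref{Eup}) gives the energy bounds in (iii). As $N\sin\frac{3\theta}2\ge3$,
a state with $k\not\equiv\pm k_0$ has energy at least
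\[
Ne_\infty+\big(\tfrac{3\pi}2-1.16\big)/N>E+1/N .
\]
So the ground states have momentum $\pm k_0$. These two momenta are different, and the
reflection of the ring exchanges them. Each of them therefore carries a doublet of energy $E$.

{\it Multiplicity and gap.} Fix $k=\pm k_0$, and let $\chi_1\in\Hc_{1/2}$ be a ground state with
this momentum. Suppose that $\chi_2\in\Hc_{1/2}$ is an eigenvector orthogonal to $\chi_1$, with
total spin $\frac12$, momentum $k$ and energy $E'\ge E$. It remains to show that
$E'-E\ge1/(100N)$.

Choose the sign $\sigma$ so that $|\cos(k-\sigma\theta/2)|=\sin\theta$. Choose a unit vector $\chi$
in the span of $\chi_1$ and $\chi_2$ which is orthogonal to the ground state of
$H_{\sigma\theta}$ in $\Hc_{1/2}$. By (\ref{gauge}) and (\ref{stab}),
\[
\langle\chi,H_{\sigma\theta}\chi\rangle\ge\tfrac12\big(\Ef_{1/2}+\Ef_{3/2}\big).
\]
By (\ref{lower}),
\[
\langle\chi,H_{-\sigma\theta}\chi\rangle\ge Ne_\infty-a+\tfrac\pi2\sin\theta .
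\]
The average of these two Hamiltonians is $K\cos\theta+V$. The operator $V-\frac13H$ is a
component of a tensor of rank two. By the Wigner--Eckart theorem its expectation vanishes in
a state of total spin $\frac12$. Hence
\[
\langle\chi,(K\cos\theta+V)\chi\rangle=c\,\langle\chi,H\chi\rangle\le cE' .
\]
Write $\Ef_{1/2}=Ne_\infty+y$. Using (\ref{yz}) and (\ref{sandwich}), we arrive at
\[
cE'\ge Ne_\infty+\frac{y+z}4-\frac a2+\frac\pi4\sin\theta,\qquad
cE\le c\Big(Ne_\infty+y+\sin\frac\theta2\Big).
\]
Subtract the second inequality from the first. The coefficient $\frac14-c$ of $y$ is negative,
so we may replace $y$ by its upper bound $b$. The result is
\begin{equation}
c\,(E'-E)\ge\frac{z-R}4\ge\frac1{100N}.
\end{equation}
This proves (i) and the gap in (iii), and completes the proof of the theorem.

\section{Discussions}

We have determined the degeneracy, the spin and the momenta of the ground state of (\ref{H})
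for all odd lengths. The inequality (\ref{lower}) enters three times. At zero twist it selects
the momentum. Near the sign-free twist it bounds the cost of raising the magnetization. At
the twist $\pm\theta$ it helps to exclude a second doublet with the same momentum. Only one
solution of the Bethe equations is needed, and only to obtain an upper bound.

Part (ii) implies that the lowest states of magnetization $m$ have total spin $|m|$. For spin
$\frac12$ this proves, in every sector, the rule for the total spin which was deduced in
\cite{BHSS} from the conjectured momentum rule. The momentum rule itself is proved here for
the absolute ground state. We do not prove it in the sectors $|m|>\frac12$, and we do not treat
higher spins, for which the Heisenberg ring has no relation such as (\ref{fusion}). The
constants in the theorem are not optimal.

\appendix
\section{Proof of (\ref{stab})}

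A polynomial is called stable if it does not vanish when all its variables lie in the open
upper half plane. The use of zero-free polynomials for these Hamiltonians goes back to Suzuki
and Fisher \cite{SF}. Closely related bounds on spectral gaps were obtained in
\cite{RT,BGLW,Wei}. We give a direct proof of the form needed here.

Identify the state with down spins on a set $X$ with the monomial $\prod_{j\in X}\xi_j$. States
then become polynomials of degree at most one in each $\xi_j$. We use the following criterion
of Borcea and Br\"and\'en \cite{BB}. Let $\mathcal A$ be a linear operator on such polynomials,
and suppose that its symbol $\mathcal A\prod_j(\xi_j+\omega_j)$ is stable in $(\xi,\omega)$. Then
$\mathcal A$ maps each stable polynomial to a stable polynomial or to zero.

The term of $H_\pi$ on the bond $(1,2)$ is $\frac14-\Pi$, where $\Pi$ is the orthogonal projection
onto $\xi_1+\xi_2$ in the two-site space. For $\beta\ge0$, the exponential $e^{\beta\Pi}$ equals
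$1+2\rho\,\Pi$ with $\rho\ge0$. Up to stable factors from the other sites, its symbol is
\begin{equation}\label{symbol}
(\xi_1+\omega_1)(\xi_2+\omega_2)+\rho\,(\xi_1+\xi_2)(\omega_1+\omega_2).
\end{equation}
Suppose that this vanishes with all variables in the upper half plane. Then $\rho>0$,
$\omega_1\ne\xi_2$, and $\mu(\xi_1)=-\rho\,\mu(\omega_2)$ for the M\"obius map
$\mu(s)=(s+\omega_1)/(s+\xi_2)$. But $\mu$ sends the upper half plane to a disc which does not
contain $0$, and such a disc cannot contain two points with negative ratio. So (\ref{symbol})
is stable. By the Trotter formula and Hurwitz's theorem, the invertible operator
$e^{-\beta H_\pi}$ preserves stability. The same holds for $e^{-\beta(H_\pi-hS^z)}$ with real $h$,
since the field only rescales the variables by a positive factor.

Apply $e^{-\beta H_\pi}$ to $\prod_j(1+\xi_j)$ and set all $\xi_j=t$. We obtain a stable polynomial
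$\sum_Mp_Mt^M$ with positive coefficients. Its zeros are real, so $p_M^2\ge p_{M-1}p_{M+1}$.
Since $\psi_m$ is positive, $-\beta^{-1}\ln p_M\to\Ef_{N/2-M}$ as $\beta\to\infty$. This proves
the first inequality in (\ref{stab}).

For the second, take $h=\frac12(\Ef_{3/2}-\Ef_{-1/2})$. Let $\{\phi_\nu\}$ be a real orthonormal
eigenbasis of $H_\pi-hS^z$, where $\phi_\nu$ has $M_\nu$ down spins and eigenvalue $\tilde E_\nu$.
The polynomial $\prod_j(1-\xi_j\omega_j)$ is stable. Applying $e^{-\beta(H_\pi-hS^z)}$ in the
variables $\xi$, we see that
\[
G(\xi,\omega)=\sum_\nu\gamma_\nu\,\phi_\nu(\xi)\phi_\nu(\omega),\qquad
\gamma_\nu=(-1)^{M_\nu}e^{-\beta\tilde E_\nu},
\]
is stable as well. Give real values to all variables except $\xi_j$ and $\omega_j$. By Hurwitz's
theorem the result $g_0+g_1\xi_j+g_2\omega_j+g_3\xi_j\omega_j$ is stable or zero. This forces
$g_1g_2-g_0g_3\ge0$, for otherwise its zero set would be the graph of a M\"obius map preserving
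the upper half plane. We have obtained the Rayleigh inequality \cite{Bra}
\[
\partial_{\xi_j}G\;\partial_{\omega_j}G-G\;\partial_{\xi_j}\partial_{\omega_j}G\ge0
\]
at all real points. At $\xi=\omega\in\mathbb R^N$, Lagrange's identity turns it into
\begin{equation}\label{ray}
\sum_{\nu<\nu'}\gamma_\nu\gamma_{\nu'}\,W_{\nu\nu'}(\xi)^2\le0,\qquad
W_{\nu\nu'}=\phi_\nu\,\partial_j\phi_{\nu'}-\phi_{\nu'}\,\partial_j\phi_\nu .
\end{equation}
The negative terms come only from pairs for which $M_\nu$ and $M_{\nu'}$ have opposite parity.
Take for $\phi_\nu$ and $\phi_{\nu'}$ the two lowest eigenvectors in $\Hc_{1/2}$. They are not
proportional, so $W_{\nu\nu'}(\xi)\ne0$ for some $j$ and some real $\xi$. Letting
$\beta\to\infty$ in (\ref{ray}), we find that $\tilde E_\nu+\tilde E_{\nu'}$ is at least the
smallest sum of two eigenvalues of opposite parity.

The sequence $\Ef_m-hm$ is convex and takes equal values at $m=-\frac12$ and $m=\frac32$. Its
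minima over the two parity classes are therefore attained at $m=\frac12$ and $m=\frac32$. Hence
$\Ef'-\frac12h\ge\Ef_{3/2}-\frac32h$. As $\Ef_{-1/2}=\Ef_{1/2}$, this is the second inequality in
(\ref{stab}).

\section{Proof of (\ref{num})}

The first two inequalities follow from (\ref{adef}), (\ref{bdef}) and
$\frac{\pi^2}{12}+\frac\pi2<2.4$.

Let $N\ge17$. Then $Na\le0.976$. Using $s-s^3/6\le\sin s\le s$ for $s\ge0$ and
$1-c\le\theta^2/3$, we obtain
\begin{align*}
Nz_2&\ge\frac{3\pi^2}2-\frac{9\pi^4}{4\cdot17^2}-2\pi-0.976>6.78,\\
NR&\le\frac{4\pi^2}3|e_\infty|+\frac{\pi^2}4+2\pi+1.952-\pi^2+\frac{\pi^4}{6\cdot17^2}<6.73 .
\end{align*}
For the remaining lengths we evaluate the elementary expressions for $z$ and $R$, using $z_1$
for $N\le9$ and $z_2$ for $N\ge11$:
\begin{center}
\begin{tabular}{c|ccccccc}
$N$ & 3 & 5 & 7 & 9 & 11 & 13 & 15\\ \hline
$Nz\ge$ & 6.23 & 7.32 & 7.35 & 6.35 & 6.43 & 6.74 & 6.94\\
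$NR\le$ & 4.55 & 5.61 & 6.01 & 6.20 & 6.31 & 6.38 & 6.43
\end{tabular}
\end{center}
In all cases $Nz\ge6$ and $N(z-R)\ge0.04$.

\end{document}
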